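# THE YANG-BAXTER RELATION FOR GENERALIZED QUANTUM GROUPS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frønsdal proved that the Yang-Baxter relation for a standard universal R-matrix is equivalent to a linear recursion relation, and that this recursion has exactly one solution once the algebra is divided by the ideal generated by its constants. We give a short, self-contained proof, valid for all values of the parameters. The difference between the two sides of the Yang-Baxter relation satisfies a recursion of the same form as R itself, with initial value zero, and therefore vanishes. No Hopf structure, quantum double or quasi-triangularity identity is used.

**TABLE**

1. Introduction.
2. Standard R-matrices and the Recursion Relation.
3. Derivatives and Constants.
4. Solution of Eq. (2.7).
5. End of the Proof of Theorem 2.

References.

## 1. Introduction.

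The Yang-Baxter relation

$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}\tag{1.1}$$

is cubic, yet its best known solutions are found by solving linear equations. Frønsdal [F] explained this for a large family of algebras with Chevalley generators, on which no Serre relations are imposed. For a "standard" R-matrix, (1.1) is equivalent to a linear recursion relation. The recursion has a unique solution when the parameters are in general position, and it has a unique solution for all parameters on the quotient by a certain ideal. These statements, Theorem 2, Corollary 6 and Theorem 7 of [F], are collected as Theorem 2 below. The deformations studied in the second half of [F] are not discussed here.

The difficulty is to pass from the linear relation to the cubic one. In [F] this is done by an induction on partial sums of multiple commutators. The usual modern argument comes from Drinfeld's double [D]; see [T], [L] and [Ja] for quantized Lie and Kac-Moody algebras, and [H], [AY] and [KY] for arbitrary parameters. There one constructs a coproduct and a Hopf pairing, and shows that both descend to the quotient by the radical. One then proves that the canonical element intertwines the coproduct with its opposite, and evaluates the coproduct on one factor of that element. Relation (1.1) follows by combining the last two results.

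Of all this we keep only a bilinear form, given by an explicit formula, which serves to solve the recursion. The deduction of (1.1) makes no use of the formula for the solution. It rests on one observation: *the Yang-Baxter defect obeys the recursion too*. A single lemma then gives the uniqueness of R, the equivalence of the various forms of the recursion, and the Yang-Baxter relation.

The ingredients have a history. Jimbo [Ji] proved the Yang-Baxter relation for certain matrices with spectral parameter by noting that both sides solve the same intertwining equations. Khoroshkin and Tolstoy [KT] showed, for quantized Kac-Moody algebras and by means of Verma modules and the extremal projector, that the intertwining equations determine the universal R-matrix and hence imply (1.1). These are the closest precedents. The argument by lowest degree in Lemma 4 is Lusztig's proof of the uniqueness of the quasi-R-matrix [L, 4.1.2], and the solution by dual bases is standard. The simplification offered here is to apply Lusztig's argument in the third space to Jimbo's intertwiner.

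To obtain the theorem for the ideal specified in [F], one must also know that the constants generate the radical of the form. Frønsdal and Galindo [FG, 1.6.4] proved this by constructing a Taylor formula. We give a direct proof by subtraction of leading terms, in the spirit of the freeness theorems of [MM]. No result from the works cited is assumed below.

## 2. Standard R-matrices and the Recursion Relation.

Let $M,N$ be countable sets and let $\varphi^{ab}$, $H_a(\alpha)$, for $a,b\in M$ and $\alpha\in N$, be complex parameters. With summation over $a,b$, put

$$K_\alpha=e^{\varphi^{ab}H_a(\alpha)H_b},\qquad L_\alpha=e^{-\varphi^{ab}H_aH_b(\alpha)},\qquad q_{\alpha\beta}=e^{-\varphi^{ab}H_a(\alpha)H_b(\beta)}.$$

If $M$ is infinite these sums are assumed to make sense. As in [F], we suppose that $K_\alpha\ne L_\alpha$ for each $\alpha$. Being distinct exponentials, $K_\alpha$ and $L_\alpha$ are then linearly independent.

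**Definition 2.1.** Let $\mathcal A^0$ be the commutative algebra of functions $u(H)$ generated by the $H_a$, $K_\alpha^{\pm1}$ and $L_\alpha^{\pm1}$. The algebra $\mathcal A$ is generated by $\mathcal A^0$ and by elements $e_\alpha,f_\alpha$, $\alpha\in N$, with the relations

$$u(H)\,e_\alpha=e_\alpha\,u(H+H(\alpha)),\qquad u(H)\,f_\alpha=f_\alpha\,u(H-H(\alpha)),\tag{2.1}$$

$$[e_\alpha,f_\beta]=\delta_{\alpha\beta}(K_\alpha-L_\alpha).\tag{2.2}$$

Our $f_\alpha$ is the $e_{-\alpha}$ of [F]. We grade $\mathcal A$ by the free abelian group on $N$, giving $e_\alpha,f_\alpha,\mathcal A^0$ the degrees $\alpha,-\alpha,0$. Let $\mathcal A^+$ and $\mathcal A^-$ be the free algebras on the $e_\alpha$ and on the $f_\alpha$. The component $\mathcal A^\pm_\mu$ of degree $\pm\mu$ is spanned by the rearrangements of one word, so it has finite dimension.

Define derivatives $\partial_\gamma,\partial'_\gamma$ on $\mathcal A^\pm$ as follows. Applied to a word, each gives a sum over the occurrences of the letter with index $\gamma$. That letter is deleted, and the result is multiplied by these factors:

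| | on $\mathcal A^+$ | on $\mathcal A^-$ |
|---|---|---|
| $\partial_\gamma$: for each letter with index $\beta$ to its left | $q_{\gamma\beta}$ | $q_{\beta\gamma}$ |
| $\partial'_\gamma$: for each letter with index $\beta$ to its right | $q_{\beta\gamma}$ | $q_{\gamma\beta}$ |

Expanding a commutator by (2.2), and moving $K_\gamma$ and $L_\gamma$ to the ends by (2.1), gives

$$[x,f_\gamma]=K_\gamma(\partial_\gamma x)-(\partial'_\gamma x)L_\gamma,\qquad [e_\gamma,y]=(\partial'_\gamma y)K_\gamma-L_\gamma(\partial_\gamma y)\tag{2.3}$$

for $x\in\mathcal A^+$ and $y\in\mathcal A^-$.

A *constant* is a linear combination of nonempty words, in $\mathcal A^+$ or in $\mathcal A^-$, that is annihilated by every $\partial_\gamma$. Let $I\subset\mathcal A$ be the ideal generated by the constants, and put $\mathcal A'=\mathcal A/I$. Section 3 shows that the $\partial'_\gamma$ lead to the same ideal, and that all the derivatives pass to the images $\mathcal A'^\pm$ of $\mathcal A^\pm$. The letter $\mathcal B$ will stand for either $\mathcal A$ or $\mathcal A'$.

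**Definition 2.2.** A standard R-matrix on $\mathcal B$ is a formal series

$$R=R^0t,\qquad R^0=e^{\varphi^{ab}H_a\otimes H_b},\qquad t=\sum_\mu t_\mu,\quad t_\mu\in\mathcal B^-_\mu\otimes\mathcal B^+_\mu,\tag{2.4}$$

with $t_0=1$ and $t_\alpha=f_\alpha\otimes e_\alpha$ for $\alpha\in N$.

Identities between series are read separately for each degree of the first and of the last tensor factor, so they involve only finite sums. The exponential $R^0$ is treated as an invertible symbol that commutes with $\mathcal A^0\otimes\mathcal A^0$ and obeys the rules dictated by (2.1):

$$\begin{aligned}(f_\alpha\otimes1)R^0&=R^0(f_\alpha\otimes K_\alpha),&(e_\alpha\otimes1)R^0&=R^0(e_\alpha\otimes K_\alpha^{-1}),\\(1\otimes e_\alpha)R^0&=R^0(L_\alpha\otimes e_\alpha),&(1\otimes f_\alpha)R^0&=R^0(L_\alpha^{-1}\otimes f_\alpha).\end{aligned}\tag{2.5}$$

The three $R^0_{ij}$ commute with each other; call their product $\Omega$. By (2.5), $t_{12}$ commutes with $R^0_{13}R^0_{23}$, and $t_{23}$ commutes with $R^0_{13}R^0_{12}$. Moving the exponentials to the left therefore gives

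$$R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}=\Omega D,\qquad D=t_{12}\,t^L_{13}\,t_{23}-t_{23}\,t^K_{13}\,t_{12}.\tag{2.6}$$

Here $t^L_{13}$ is obtained from $t_{13}$ by inserting $L_{\alpha_1}\cdots L_{\alpha_n}$ in the middle space of the term with $\mu=\alpha_1+\dots+\alpha_n$, and $t^K_{13}$ is defined likewise. The Yang-Baxter relation is the statement $D=0$. Note that the third factor of $D$ lies in $\mathcal B^+$.

**Theorem 2.** (Frønsdal.) *(a) A standard R-matrix, on $\mathcal A$ or on $\mathcal A'$, satisfies the Yang-Baxter relation if and only if*

$$[t,1\otimes f_\gamma]=(f_\gamma\otimes K_\gamma)\,t-t\,(f_\gamma\otimes L_\gamma),\qquad\gamma\in N.\tag{2.7}$$

*(b) On $\mathcal A'$, Eq. (2.7) is equivalent to each one of the following five relations, imposed for all $\gamma$:*

$$(1\otimes\partial_\gamma)t=(f_\gamma\otimes1)t,\qquad(1\otimes\partial'_\gamma)t=t(f_\gamma\otimes1),\tag{2.8}$$

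$$[e_\gamma\otimes1,t]=t\,(K_\gamma\otimes e_\gamma)-(L_\gamma\otimes e_\gamma)\,t,\tag{2.9}$$

$$(\partial'_\gamma\otimes1)t=t(1\otimes e_\gamma),\qquad(\partial_\gamma\otimes1)t=(1\otimes e_\gamma)t.\tag{2.10}$$

*For all values of the parameters there is exactly one solution of the form (2.4).*

*(c) On $\mathcal A$, Eq. (2.7) has a solution of the form (2.4) if and only if there are no nonzero constants, so that $\mathcal A=\mathcal A'$. This is the case for parameters in general position.*

Sorted by length of words, (2.7) is Eq. (7.1) of [F]. On $\mathcal A$, the coefficient of $f_{\alpha_1}\cdots f_{\alpha_\ell}$ in the first space is Eq. (2.14) of [F].

**Proof.** (First part: necessity of (2.7).) Put

$$P_\gamma=1\otimes f_\gamma+f_\gamma\otimes K_\gamma,\qquad Q_\gamma=1\otimes f_\gamma+f_\gamma\otimes L_\gamma,$$

so that (2.7) reads $P_\gamma t=tQ_\gamma$. Let $D_\nu$ be the part of $D$ that has degree $\nu$ in the third space. From (2.6),

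$$D_0=0,\qquad D_\gamma=(tQ_\gamma-P_\gamma t)\otimes e_\gamma.\tag{2.11}$$

Since $e_\gamma\neq0$ in $\mathcal B$ (Proposition 3.3), $D=0$ implies (2.7). Parts (b) and (c) are proved in Section 4, and the sufficiency of (2.7) in Section 5.

## 3. Derivatives and Constants.

Define a bilinear form on $\mathcal A^-\times\mathcal A^+$ by

$$\langle f_{\alpha_1}\cdots f_{\alpha_n},\,e_{\beta_1}\cdots e_{\beta_n}\rangle=\sum_w\ \prod_{i<j,\ w(i)>w(j)}q_{\alpha_i\alpha_j},\tag{3.1}$$

where $w$ runs over the permutations such that $\beta_{w(i)}=\alpha_i$ for all $i$. Words of different lengths are orthogonal, and $\langle1,1\rangle=1$. This is the matrix $S$ of [F].

**Proposition 3.1.** *For $x\in\mathcal A^+$ and $y\in\mathcal A^-$,*

$$\begin{aligned}\langle f_\gamma y,x\rangle&=\langle y,\partial_\gamma x\rangle,&\langle yf_\gamma,x\rangle&=\langle y,\partial'_\gamma x\rangle,\\ \langle y,e_\gamma x\rangle&=\langle\partial_\gamma y,x\rangle,&\langle y,xe_\gamma\rangle&=\langle\partial'_\gamma y,x\rangle.\end{aligned}\tag{3.2}$$

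**Proof.** Sort the terms of (3.1) by the value of $w(1)$, $w(n)$, $w^{-1}(1)$ or $w^{-1}(n)$, respectively. The inversions that involve the selected pair of letters supply the factors in the table, and the other inversions give the form on the shortened words. ∎

Let $J^\pm\subset\mathcal A^\pm$ be the two radicals of the form. They are graded and vanish in lengths 0 and 1. By (3.2) they are two-sided ideals, stable under all the derivatives. The first line of (3.2) also shows that, for $x\in\mathcal A^+_\mu$ with $\mu\neq0$,

$$\partial_\gamma x\in J^+\ \text{ for all }\gamma\quad\Longrightarrow\quad x\in J^+,\tag{3.3}$$

and likewise with $\partial'_\gamma$ in place of $\partial_\gamma$.

Let $\sigma$ be the anti-automorphism of $\mathcal A$ that fixes $\mathcal A^0$ and exchanges $e_\alpha$ with $f_\alpha$. On words it exchanges $\partial_\gamma$ with $\partial'_\gamma$. Hence $\langle\sigma x,\sigma y\rangle=\langle y,x\rangle$, by (3.2) and induction, and $\sigma J^\pm=J^\mp$.

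**Proposition 3.2.** *The ideal $J^\pm$ is generated by the constants in $\mathcal A^\pm$, whether these are defined by the $\partial_\gamma$ or by the $\partial'_\gamma$.*

**Proof.** We treat $\mathcal A^+$ and $\partial$. The argument for $\partial'$ is its mirror image, and $\sigma$ transfers both to $\mathcal A^-$. The constants lie in $J^+$ by (3.3).

For $y=f_{\alpha_1}\cdots f_{\alpha_m}$ put $\partial_y=\partial_{\alpha_m}\cdots\partial_{\alpha_1}$, and extend linearly in $y$. Applied to a word, $\partial_y$ deletes a subword $z$ of length $m$ in all possible ways. For a given set of deleted positions, the factors due to the surviving letters do not depend on $y$, and the remaining factors sum to $\langle y,z\rangle$. Thus, for any $x\in\mathcal A^+$ and any $m$, there are finitely many $z_k$ of length $m$ and $c_k\in\mathcal A^+$ such that

$$\partial_yx=\sum_k\langle y,z_k\rangle\,c_k\qquad\text{for all }y\text{ of length }m.\tag{3.4}$$

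Now let $0\neq x\in J^+$ have length $n$, and let $m\ge0$ be the highest order of a nonzero derivative $\partial_yx$. Since $\partial_yx=\langle y,x\rangle=0$ for $y$ of length $n$, we have $m<n$. Choose (3.4) with as few terms as possible. The functionals $\langle\cdot,z_k\rangle$ are then linearly independent, so each $c_k$ equals $\partial_yx$ for some $y$ of length $m$. By the choice of $m$, each $c_k$ is a constant.

It follows that $\partial_y(z_kc_k)=\langle y,z_k\rangle c_k$ for $y$ of length $m$. Hence $x-\sum_k z_kc_k$ is an element of $J^+$ whose derivatives of order $m$ all vanish. Induction on $m$ completes the proof. ∎

Thus $I$ is generated by $J^+$ and $J^-$, and $\sigma$ acts on $\mathcal A'$. We must also check that the quotient does not collapse. This is the familiar Verma module argument.

**Proposition 3.3.** *The multiplication maps $\mathcal A^+\otimes\mathcal A^0\to\mathcal A$ and $(\mathcal A^+/J^+)\otimes\mathcal A^0\to\mathcal A'$ are injective. In particular, $\mathcal A^\pm$ embeds in $\mathcal A$ and $\mathcal A'^\pm=\mathcal A^\pm/J^\pm$.*

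**Proof.** Let the $e_\alpha$ and $\mathcal A^0$ act on $V=\mathcal A^+\otimes\mathcal A^0$ by left multiplication, using (2.1). Define the action of $f_\gamma$ recursively by

$$f_\gamma\cdot(1\otimes u)=0,\qquad f_\gamma\cdot(e_\alpha v)=e_\alpha(f_\gamma\cdot v)-\delta_{\alpha\gamma}(K_\gamma-L_\gamma)v.$$

Then (2.2) holds by construction. So does (2.1), since $f_\gamma$ lowers the degree by $\gamma$ and commutes with right multiplication by $\mathcal A^0$. Thus $V$ is an $\mathcal A$-module.

By the first formula in (2.3), $J^+\otimes\mathcal A^0$ is a submodule, and it contains $J^+V$. By the second formula and induction on the length of $v$, we have $J^-v=0$ for all $v\in V$. Hence $(\mathcal A^+/J^+)\otimes\mathcal A^0$ is an $\mathcal A'$-module. In both modules $xu$ sends $1\otimes1$ to $x\otimes u$, which proves injectivity. For $\mathcal A^-$, apply $\sigma$. ∎

## 4. Solution of Eq. (2.7).

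It is essential to allow arbitrary coefficients in the recursion.

**Lemma 4.** *Let $E$ be any unital algebra, let $g_\gamma,h_\gamma\in E$, and let $X=\sum_\nu X_\nu$ be a formal series with $X_\nu\in E\otimes\mathcal B^+_\nu$. The relation*

$$[X,1\otimes f_\gamma]=(g_\gamma\otimes K_\gamma)X-X(h_\gamma\otimes L_\gamma)\tag{4.1}$$

*is equivalent to the pair of relations*

$$(1\otimes\partial_\gamma)X=(g_\gamma\otimes1)X,\qquad(1\otimes\partial'_\gamma)X=X(h_\gamma\otimes1).\tag{4.2}$$

*If $\mathcal B=\mathcal A'$ and $X_0=0$, then either one of the relations (4.2), imposed for all $\gamma$, implies $X=0$.*

**Proof.** By (2.3), Eq. (4.1) says that

$$(1\otimes K_\gamma)\big\{(1\otimes\partial_\gamma)X-(g_\gamma\otimes1)X\big\}=\big\{(1\otimes\partial'_\gamma)X-X(h_\gamma\otimes1)\big\}(1\otimes L_\gamma).$$

In each degree, $K_\gamma$ can be moved to the right at the cost of a nonzero scalar. Since $K_\gamma$ and $L_\gamma$ are linearly independent, Proposition 3.3 shows that this equation holds if and only if both brackets vanish.

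For the last statement, suppose that $X_\nu$ is a nonzero component of least length. Then $\nu\ne0$, and by (4.2) $X_\nu$ is annihilated by all the $1\otimes\partial_\gamma$ or by all the $1\otimes\partial'_\gamma$. Expanding in a basis of $E$ and applying (3.3) gives $X_\nu=0$, a contradiction. ∎

**Proof of Theorem 2(b).** The form is nondegenerate on $\mathcal A'^-_\mu\times\mathcal A'^+_\mu$. Choose dual bases $\{y_k\}$ and $\{x_k\}$, and put

$$t_\mu=\sum_k y_k\otimes x_k.\tag{4.3}$$

Then $t=\sum t_\mu$ has the form (2.4), and pairing its second factor with any $y\in\mathcal A'^-$ returns $y$.

Pair the second factor in (2.8) with $y$. By (3.2), both sides of the first relation give $f_\gamma y$, and both sides of the second give $yf_\gamma$. So $t$ satisfies (2.8), and by Lemma 4 it satisfies (2.7). If $\tilde t$ has the form (2.4) and satisfies any one of these three relations, then Lemma 4, applied to $X=\tilde t-t$ with $g_\gamma=h_\gamma=f_\gamma$, gives $\tilde t=t$.

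The anti-automorphism $y\otimes x\mapsto\sigma x\otimes\sigma y$ preserves the conditions on $t$ in (2.4) and fixes (4.3). It turns (2.7) and (2.8) into (2.9) and (2.10). Hence each of the six relations has (4.3) as its only solution. ∎

**Proof of Theorem 2(c).** Suppose that (2.7) holds on $\mathcal A$. By Lemma 4 and iteration, $(1\otimes\partial_y)t=(y\otimes1)t$ for all $y\in\mathcal A^-$. In degree zero in the second space this reads $(1\otimes\langle y,\cdot\rangle)t=y$. Therefore $J^-=0$, $J^+=\sigma J^-=0$, and there are no nonzero constants. The converse is contained in (b).

In each degree, the determinant of (3.1) is a polynomial in the $q_{\alpha\beta}$. Its constant term is 1, because only the identity permutation has no inversions. Away from the zeros of these countably many polynomials, $J^\pm=0$. ∎

## 5. End of the Proof of Theorem 2.

Assume (2.7); we must show that $D=0$. By part (c) we may take $\mathcal B=\mathcal A'$. Fix $\gamma$, write $f^{(i)},L^{(i)}$ for $f_\gamma,L_\gamma$ in space $i$, and put

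$$F_{ij}=f^{(i)}+L^{(i)}f^{(j)},\qquad F_{ijk}=F_{ij}+L^{(i)}L^{(j)}f^{(k)}=f^{(i)}+L^{(i)}F_{jk}.$$

We have $F_{12}R^0=R^0P_\gamma$ by (2.5), and $F_{21}=Q_\gamma$. So (2.7) says that $F_{12}R=RF_{21}$. Moreover $R$ has total degree zero, so it commutes with $L_\gamma\otimes L_\gamma$. It follows that moving $R_{ij}$ to the left past $F$ interchanges the adjacent indices $i,j$.

The two sides of (1.1) correspond to the two ways of reversing three indices:

$$123\to213\to231\to321,\qquad123\to132\to312\to321.$$

Each side therefore intertwines $F_{123}$ with $F_{321}$, and so does their difference:

$$F_{123}\,\Omega D=\Omega D\,F_{321}.\tag{5.1}$$

By (2.5), $F_{123}\,\Omega=\Omega\,(P_\gamma\otimes K_\gamma+f^{(3)})$, while $F_{321}=Q_\gamma\otimes L_\gamma+f^{(3)}$. Thus (5.1) becomes

$$[D,f^{(3)}]=(P_\gamma\otimes K_\gamma)\,D-D\,(Q_\gamma\otimes L_\gamma).\tag{5.2}$$

This is the recursion (4.1), with $g_\gamma=P_\gamma$, $h_\gamma=Q_\gamma$, and $E$ the algebra of formal series in the first two spaces. It holds for every $\gamma$, and $D_0=0$ by (2.11). Lemma 4 gives $D=0$. ∎
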